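# Heights of semistable points without invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasbarri proved that, for a homogeneous representation of $\mathrm{GL}_N$, the height of a semistable point is bounded below in terms of the slope of the underlying hermitian bundle, and that no such bound holds for an unstable point. We give a short proof of both statements which uses no invariant polynomials. The lower bound comes from the pigeonhole principle and the evaluation of a linear form on one vector. Its constant is given by a closed formula. The converse, including the case of real places, takes one polar decomposition and the Cauchy–Schwarz inequality.

## 1. The theorem

We follow the definitions of [Ga]. Let $K$ be a number field of degree $d$, with ring of integers $\mathcal O$ and discriminant $\Delta$. The letter $\sigma$ runs over the $d$ embeddings $K\to\mathbb C$, and a bar always denotes complex conjugation.

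A *hermitian bundle* $E$ of rank $N$ is a projective $\mathcal O$-module of rank $N$ with a conjugation-invariant family of hermitian norms on the spaces $E_\sigma=E\otimes_\sigma\mathbb C$. Its slope, and the size of a non-zero vector $s$, are
$$\mu(E)=\frac{\widehat{\deg}\,E}{dN},\qquad r(s)=\frac1d\sum_\sigma\log\|s\|_\sigma .$$

**Representations.** A *compactified representation* is a morphism of $\mathcal O$-group schemes $T:\mathrm{GL}_N\to\mathrm{GL}(W)$, with $W\neq0$ free of finite rank, together with a $U(N)$-invariant hermitian norm on each $W_\sigma$. It is *homogeneous of degree $a$* if $T(t\cdot\mathrm{Id})=t^a\cdot\mathrm{Id}$.

The bundle $E_T$ is obtained by applying $T$ to the transition matrices of $E$. Thus, for any $\mathcal O$-algebra $R$, a basis $e=(e_1,\dots,e_N)$ of $E\otimes R$ gives an isomorphism
$$T(e):W\otimes R\to E_T\otimes R,\qquad\text{with } T(eg)=T(e)T(g)\text{ for } g\in \mathrm{GL}_N(R).$$
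The norms on $E_T$ are those for which $T(e)$ is an isometry whenever $e$ is an orthonormal basis of $E_\sigma$.

**Heights.** A point $p\in\mathbb P(E_T)(\mathcal O)$ is given by a non-zero linear form $\ell:E_T\to K$, up to a scalar. Its height is $\frac1d\widehat{\deg}\,M$, where the fractional ideal $M=\ell(E_T)$ carries the quotient norms. Explicitly,
$$h(p)=\frac1d\Big(\sum_\sigma\log\|\ell\|_\sigma-\log \operatorname{Nm}M\Big).\tag{1}$$
If $s\in E_T$ and $\ell(s)\ne0$, then $\operatorname{Nm}M\le|\operatorname{Nm}\ell(s)|\le\prod_\sigma\|\ell\|_\sigma\|s\|_\sigma$, so
$$h(p)\ge -r(s).\tag{2}$$

**Semistability.** Choose a basis $e$ of $E_K$ and put $\lambda=\ell\,T(e)\in W_K^*$. The point $p$ is *unstable* if $0$ lies in the Zariski closure of the orbit $\{\lambda T(g):g\in\mathrm{SL}_N\}$, and *semistable* otherwise. This does not depend on $e$, and may be tested over $\mathbb C$ through any $\sigma$.

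The proof quotes one textbook fact: the image of a morphism of complex varieties is constructible, and therefore has the same closure in the Zariski and Euclidean topologies [Mu, I.8 and I.10]. So for any fixed $\sigma$,
$$p\text{ is unstable}\iff \lambda T(g_n)\to0\text{ in }W_\sigma^*\text{ for some sequence }g_n\in\mathrm{SL}_N(\mathbb C).\tag{3}$$
The lower bound uses only the trivial implication $\Leftarrow$.

**The constant.** The matrix entries of $T(g)$ lie in $\mathcal O[g_{ij},\det(g)^{-1}]$. Choose an integer $k$ such that those of $\det(g)^kT(g)$ lie in $\mathcal O[g_{ij}]$, and choose any basis $(w_j)$ of $W$. Put
$$m=a+kN,\qquad \beta=\max_j r(w_j),\qquad C=-m\Big(\log N+\frac{\log|\Delta|}{2d}\Big)-\beta .$$

**Theorem** ([Ga, Theorem 1], with an explicit constant). *Let $T$ be a compactified representation, homogeneous of degree $a$.*

**(A)** *For every hermitian bundle $E$ of rank $N$ and every semistable $p\in\mathbb P(E_T)(\mathcal O)$,*
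$$h(p)\ge a\,\mu(E)+C.$$

**(B)** *If $x\in\mathbb P(W_K)$ is unstable, there are hermitian bundles $E_n$ of degree $0$, with underlying module $\mathcal O^N$, such that the height of $x$ in $\mathbb P((E_n)_T)$ tends to $-\infty$.*

## 2. Earlier proofs and what is new

Gasbarri's proof of (A) extends arguments of Bost [Bo, Prop. 2.1] and Zhang [Z2, Prop. 4.2]. It applies the product formula to an invariant that does not vanish at $p$. That step is short, but the constant comes from Hilbert's finiteness theorem, and computing it requires generators of the invariant ring.

Chen [Ch] and Maculan [Ma] obtain explicit constants for tensor representations and their quotients. This approach builds invariants from the first fundamental theorem of classical invariant theory. Maculan's constant is the best general one I know. For a quotient of $E^{\otimes m}$ it is at least $-\frac{m}{2N}\log N!$, which is better than ours.

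For Chow points, Soulé [So] and Zhang [Z2] use a different idea: they test semistability against weights given by successive minima. I borrow this idea. The lemma of §4 is a classical form of Minkowski's theorem, and its short proof is included.

Gasbarri deduces (B) from [Z2, Theorem 2.2], and Maculan derives the corresponding local statement from Kempf–Ness theory. These arguments produce matrices in $\mathrm{SL}_N(\mathbb C)$. At a real place the resulting metric must also be invariant under conjugation, a point not discussed in [Ga]. The standard remedy is the rationality theorem of Birkes [Bi] or Kempf [Ke].

The contribution of this note is the following proof, together with the formula for $C$.

- **For (A),** the invariant is replaced by a single vector of $E_T$, namely a weight vector written in a short basis of $E$. This works directly for every $T$. It needs no existence or finiteness theorem for invariants, no first fundamental theorem, and no presentation of $T$ by tensors. The constant is read off from the degree of the entries of $T$ and the lengths of a basis of $W$.
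- **For (B),** a few lines of matrix algebra give the metrics over $K$ itself. Neither the Hilbert–Mumford criterion nor a rationality theorem is used. The computation is a midpoint form of the convexity observed by Kempf and Ness [KN], and is related to Mostow's decomposition [Mo].

The whole proof is in §§3–5.

## 3. Weights

Replace $T$ by $\det^k\otimes\,T$, keeping $W$ and its norms. This tensors $E_T$ by the hermitian line bundle $(\det E)^{\otimes k}$, so it adds $kN\mu(E)$ to both $h(p)$ and $a\mu(E)$. It does not change the action of $\mathrm{SL}_N$. We may therefore assume that **$a=m$ and the entries of $T$ are homogeneous polynomials of degree $m$ with coefficients in $\mathcal O$.**

For a diagonal matrix $t=\operatorname{diag}(t_1,\dots,t_N)$, expand $T(t)$ in monomials:
$$T(t)=\sum_\chi t^\chi\pi_\chi,\qquad \pi_\chi\in\operatorname{End}_{\mathcal O}(W).$$
Here $t^\chi=\prod t_i^{\chi_i}$, and $\chi\in\mathbb Z_{\ge0}^N$ satisfies $\sum\chi_i=m$.

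The identities $T(1)=1$ and $T(tt')=T(t)T(t')$ say that the $\pi_\chi$ are complementary projections. On each $W_\sigma$ they are orthogonal projections, because the unitary diagonal matrices act on their images isometrically and through distinct characters.

Hence, for positive diagonal $t$, the operator $T(t)$ is self-adjoint of norm at most $(\max t_i)^m$. Since $U(N)$ acts by isometries, the spectral theorem and the polar decomposition give
$$T(q)\text{ is self-adjoint for positive definite hermitian }q,\qquad \|T(g)\|\le\|g\|^m\ \text{ for } g\in\mathrm{GL}_N(\mathbb C).\tag{4}$$
The norms in (4) are operator norms.

## 4. Proof of (A)

**Lemma** (Minkowski). *The module $E$ contains a basis $e_1,\dots,e_N$ of $E_K$ with*
$$\frac1N\sum_i r(e_i)\le-\mu(E)+\frac12\log N+\frac{\log|\Delta|}{2d}.$$

*Proof.* View $E$ as a lattice in the space $E\otimes_{\mathbb Z}\mathbb R$ of dimension $D=dN$, with Euclidean norm $|y|^2=\sum_\sigma\|y\|_\sigma^2$. Its covolume is $|\Delta|^{N/2}\exp(-D\mu(E))$. Indeed, for $\mathcal O^N$ with the standard norms this is the definition of $\Delta$, and both sides change by the same factor when we change the norms or pass to a submodule of finite index.

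Put $F_0=0$. Inductively, let $e_i$ be a shortest vector of $E$ outside $F_{i-1}$, and let $F_i$ be the real span of $Ke_1+\dots+Ke_i$. Then $\dim F_i=di$ and $|e_1|\le\dots\le|e_N|$. Take orthonormal coordinates whose first $di$ axes span $F_i$ for every $i$, and consider the box
$$0\le y_\nu<|e_i|/\sqrt D\qquad\text{for } d(i-1)<\nu\le di,\quad 1\le i\le N.$$
The difference $y$ of two distinct points of the box lies in $F_i\setminus F_{i-1}$ for some $i$, and then $|y|<|e_i|$. By the choice of $e_i$, we have $y\notin E$. So the volume of the box is at most the covolume of $E$:
$$\prod_i\big(|e_i|/\sqrt D\big)^d\le|\Delta|^{N/2}\exp(-D\mu(E)).$$
Take logarithms and divide by $D$. The lemma follows, since $r(e_i)\le\log(|e_i|/\sqrt d)$ by the inequality of arithmetic and geometric means. ∎

Fix this basis $e$. Put $r_i=r(e_i)$ and $\rho=\frac1N\sum r_i$. Let the semistable point $p$ be given by $\ell$, and put $\lambda=\ell\,T(e)$.

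**Step 1: a vector on which $\ell$ does not vanish.** The matrix $t=\operatorname{diag}(\exp(\rho-r_i))$ has determinant $1$. By (3), the sequence
$$\lambda T(t^n)=\sum_\chi (t^\chi)^n\,\lambda\pi_\chi$$
does not tend to $0$. So there is a $\chi$ with $\lambda\pi_\chi\ne0$ and $t^\chi\ge1$. The second condition says that
$$\sum_i\chi_ir_i\le m\rho.\tag{5}$$
Choose $j$ with $\lambda(\pi_\chi w_j)\ne0$, and put
$$w=\pi_\chi w_j\in W,\qquad s=T(e)w.$$
Then $\ell(s)=\lambda(w)\neq0$.

**Step 2: $s$ lies in $E_T$.** Let $\mathfrak p$ be a prime of $\mathcal O$ and let $f$ be a basis of $E_{\mathfrak p}$. Since the $e_i$ lie in $E$, we have $e=fb$ for a matrix $b\in\mathrm{GL}_N(K)$ with entries in $\mathcal O_{\mathfrak p}$. As $T$ is polynomial over $\mathcal O$, the vector $s=T(f)\,T(b)w$ lies in $(E_T)_{\mathfrak p}$.

**Step 3: $s$ is short.** Now let $f$ be an orthonormal basis of $E_\sigma$, and write $e=f\,c\,\operatorname{diag}(\|e_i\|_\sigma)$. The columns of the matrix $c$ are unit vectors, so $\|c\|\le\sqrt N$. The vector $w$ has weight $\chi$, and $\|w\|_\sigma\le\|w_j\|_\sigma$. Hence (4) gives
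$$\|s\|_\sigma=\|T(c)w\|_\sigma\prod_i\|e_i\|_\sigma^{\chi_i}\le N^{m/2}\,\|w_j\|_\sigma\prod_i\|e_i\|_\sigma^{\chi_i}.$$
Take logarithms and average over $\sigma$. By (2), (5) and the lemma,
$$-h(p)\le r(s)\le\frac m2\log N+\beta+m\rho\le-m\,\mu(E)-C .$$
This proves (A). ∎

## 5. Proof of (B)

Take $E=\mathcal O^N$, so that the module $E_T$ is $W$. Let $x$ be given by $\lambda:W\to K$, and fix one embedding $\sigma$. By (3) there are $g_n\in\mathrm{SL}_N(\mathbb C)$ with $\lambda T(g_n)\to0$ in $W_\sigma^*$. Since $\lambda$ and $T$ are defined over $K$, conjugating coordinates shows that $\lambda T(\bar g_n)\to0$ in $W_{\bar\sigma}^*$.

A matrix $f\in\mathrm{SL}_N(\mathbb C)$ defines a norm on $E_\sigma=\mathbb C^N$, the one for which its columns are orthonormal. This norm induces the standard norm on $\det E_\sigma$. Its contribution to the sum in (1) is $\log\|\lambda T(f)\|$, computed with the fixed norm of $W_\sigma^*$.

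We use norms of this kind at $\sigma$ and $\bar\sigma$, and standard norms elsewhere. Then the degree is $0$ and the other terms of (1) stay fixed. It remains to make the terms at $\sigma$ and $\bar\sigma$ tend to $-\infty$ while respecting conjugation.

**If $\sigma$ is not real,** use $g_n$ at $\sigma$ and $\bar g_n$ at $\bar\sigma$.

**If $\sigma$ is real,** the norm defined by $f$ is conjugation-invariant exactly when $\bar f\in f\,U(N)$. We take $f$ halfway between $g=g_n$ and $\bar g$. Write the polar decomposition
$$g^{-1}\bar g=q^2u,$$
with $q$ positive definite hermitian and $u$ unitary. Then $\det q=1$. The conjugate of $g^{-1}\bar g$ is its inverse, so
$$\bar q^{\,2}\,\bar u=(u^{-1}q^{-1}u)^2\,u^{-1}.$$
Uniqueness of the polar decomposition gives $\bar q=u^{-1}q^{-1}u$. Therefore $f=gq\in\mathrm{SL}_N(\mathbb C)$ satisfies
$$\bar f=gq^2u\cdot u^{-1}q^{-1}u=fu,$$
as required.

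Moreover $g=fq^{-1}$ and $\bar g=fqu$. Put $v=\lambda T(f)$. The operator $T(q)$ is self-adjoint by (4), and $T(u)$ is an isometry. So the Cauchy–Schwarz inequality gives
$$\|\lambda T(f)\|^2=\big\langle v\,T(q)^{-1},\,v\,T(q)\big\rangle\le\|\lambda T(g_n)\|\,\|\lambda T(\bar g_n)\|\longrightarrow0 .$$
This proves (B). ∎

## 6. Two complements

Neither remark is needed for the theorem.

**The exceptional points lie in one linear subspace.** Semistability was used only in Step 1. So for each $E$, the inequality in (A) holds outside the linear subspace of $\mathbb P(E_T)$ defined by
$$\ell\,T(e)\,\pi_\chi=0\quad\text{for all }\chi\text{ satisfying (5)}.$$
Every point of this subspace is destabilized by the powers of the same matrix $t$ in the same basis $e$. Both $t$ and $e$ depend only on $E$.

**A constant valid over all extensions of $K$.** In the theorem, as in [Ga], the field $K$ is fixed. The discriminant enters only through the lemma, and it can be removed by quoting Zhang's absolute Siegel lemma ([Z1, Theorem 5.2]; see [GR, §3]). That result implies the following. For every $\varepsilon>0$, after a finite extension of the base field, $E$ has line subbundles $L_1,\dots,L_N$ which span its generic fibre and satisfy
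$$\frac1N\sum_i\mu(L_i)\ge\mu(E)-\frac12\log N-\varepsilon .$$
After a further finite extension the $L_i$ are free, and their generators $e_i$ satisfy $r(e_i)=-\mu(L_i)$. Extension of the field does not change $h$, $\mu$, $\beta$ or semistability. Applying Steps 1–3 to this basis and letting $\varepsilon\to0$ gives
$$h(p)\ge a\,\mu(E)-m\log N-\beta$$
for all hermitian bundles of rank $N$ and all semistable points over all finite extensions of $K$.
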